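# Smoothness of discrete conditional independence models is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** A list of conditional independence statements defines a set of strictly positive distributions on any finite state-space. If the list comes from an acyclic directed mixed graph, this set is a curved exponential family of known dimension. Which lists give smooth models in general has been an open problem. We prove that no algorithm decides whether a list gives a smooth model on every state-space, or whether its dimension always equals the usual count of free interactions. Both results hold for lists that constrain no interaction twice. It follows that every checkable sufficient condition for smoothness misses some smooth models. When all variables are binary, both questions are coNEXP-hard.

## 1. Introduction

A *conditional independence statement* on a finite set of variables $V$ is a triple of disjoint subsets, written $A\perp\!\!\!\perp B\mid C$, with $A$ and $B$ nonempty. Once each variable has a finite state-space, a list $\mathcal I$ of statements defines a *model* $\mathcal P_{\mathcal I}$: the strictly positive distributions under which they all hold. Standard likelihood theory needs this set to be a manifold, and uses its dimension to assign degrees of freedom. At singular points, likelihood ratio statistics can have other limits [Drton (2009b)].

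Evans and Richardson (2014) proved that the model of an acyclic directed mixed graph (ADMG) is always smooth, and found its dimension. They pointed to the classification of all smooth independence models as an open problem. Some chain graph models are singular [Drton (2009a)]. Marginal log-linear parameters give sufficient conditions for smoothness [Bergsma and Rudas (2002), Rudas, Bergsma and Németh (2010)], and Forcina (2012) and Evans (2015) treat certain cyclic lists beyond their reach. Colombi and Forcina (2014) observed that all the singular models then known constrain some interaction in two different margins. The Gaussian problem was studied for up to four variables by Drton and Xiao (2010).

We show that the discrete problem has no effective solution. From a finitely presented group and a word $w$ we compute a list, constraining no interaction twice, with the following property (Theorem 5.2).

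- If $w$ is trivial in every finite quotient of the group, then on every state-space the model is a curved exponential family of the expected dimension.
- Otherwise the model is singular on all large state-spaces, and its dimension can exceed the expected one by any amount.

No algorithm distinguishes these cases. The same construction shows that for binary variables, where the questions are decidable, they cannot be decided in polynomial time (Theorem 6.1).

The closest earlier results concern *implication* between independence statements. Li (2023) and Kühne and Yashfe (2022) proved it undecidable using word problems for finite monoids and groups, and we follow them in starting from such a problem. Makowski (2024) proved coNEXP-hardness for binary variables. Their encodings make some variables functions of others, which positivity forbids. We must also control the entire model, since in one of our two cases it has to be smooth at every point. We therefore encode the group in linear dependences among the constraints, rather than in the support of a distribution. We borrow the four-term identity of Clauser et al. (1969), and the device of requiring a group element to act as $-I$, familiar from Slofstra (2019).

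Section 2 fixes definitions. Section 3 introduces a class of lists for which smoothness is a rank condition, and Section 4 makes that condition express matrix equations. Undecidability is proved in Section 5 and the binary case is treated in Section 6. Section 7 discusses what remains open. Two technical proofs are in the Appendix.

## 2. Definitions and independence models

Each $v\in V$ has a finite state-space $\mathfrak X_v$ with at least two elements, and $\mathfrak X_S=\prod_{v\in S}\mathfrak X_v$. Let $U_S$ be the space of real functions of $x_S$ that sum to zero in each argument, with $U_\varnothing$ the constants. Thus $\dim U_S=\prod_{v\in S}(|\mathfrak X_v|-1)$. Every function of $x_W$ is uniquely a sum of *interactions* in the spaces $U_S$, $S\subseteq W$. The term in $U_v$ is the *main effect* of $v$.

**Definition 2.1.** The statement $A\perp\!\!\!\perp B\mid C$ *constrains* $S$ if $S\subseteq A\cup B\cup C$ and $S$ meets both $A$ and $B$. A list is *non-repeating* if no set is constrained by two of its statements. The *nominal dimension* is
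$$
d(\mathcal I)=\sum\{\dim U_S:\ \varnothing\ne S\subseteq V,\ S\text{ is constrained by no statement of }\mathcal I\}.
$$

**Definition 2.2.** A model is *smooth* if it is a $C^1$ embedded submanifold of the open probability simplex. It is *standard* if it is the image of an open subset of $\mathbb R^{d(\mathcal I)}$ under a $C^\infty$ embedding.

A standard model is a curved exponential family of nominal dimension with a single global parameterization. Every model is semialgebraic, so it has a dimension whether or not it is smooth.

For a positive distribution $r$, let $N_r(B\mid C)$ be the space of functions $\xi$ of $x_{B\cup C}$ with $\mathbb E_r[\xi\mid x_C]=0$. We omit $r$ when it is clear. Three elementary facts will be used.

- **(N1)** If $\psi$ is a function of $x_{B\cup C}$, then $\psi-\mathbb E_r[\psi\mid x_C]\in N_r(B\mid C)$. A member of $N_r(B\mid C)$ that does not depend on $x_B$ is zero.
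- **(N2)** The map in (N1) is an isomorphism from $\bigoplus\{U_S:S\subseteq B\cup C,\ S\cap B\neq\varnothing\}$ onto $N_r(B\mid C)$. It depends smoothly on $r$, and is the identity when $r$ is uniform.
- **(N3)** If $q$ is positive and agrees with $r$ on $B\cup C$, then $A\perp\!\!\!\perp B\mid C$ under $q$ if and only if $\mathbb E_q[f(x_A)\xi]=0$ for all $f$ and all $\xi\in N_r(B\mid C)$.

## 3. Two-block lists and resonance

In the following lists, the constraints become linear once two margins are fixed.

**Definition 3.1.** Let $V$ be the disjoint union of two blocks $L,R$ and one further variable $z$. A *two-block list* is a non-repeating list consisting of:

1. $z\perp\!\!\!\perp L$ and $z\perp\!\!\!\perp R$;
2. statements $v\perp\!\!\!\perp v'$ for a family of disjoint pairs $\{v,v'\}$, each within one block;
3. *cross statements* $a\perp\!\!\!\perp B\mid C\cup\{z\}$, where $a$ is a single variable in one block and $B\cup C$ lies in the other.

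The *base* $\mathcal B$ is the set of pairs $(\ell,r)$ of positive distributions on $\mathfrak X_L$ and $\mathfrak X_R$ that satisfy the statements of type 2.

Let $\mathcal F_L=\bigoplus_{\varnothing\ne S\subseteq L}U_S$, identified with the functions of $x_L$ modulo constants, and define $\mathcal F_R$ likewise. The spaces $N(B\mid C)$ contain no nonzero constant, so they embed in these quotients. At a point $(\ell,r)\in\mathcal B$, each cross statement therefore determines a subspace of $\mathcal F_L\otimes\mathcal F_R$:
$$
U_a\otimes N_r(B\mid C)\quad\text{if }a\in L,\qquad N_\ell(B\mid C)\otimes U_a\quad\text{if }a\in R. \tag{1}
$$

**Definition 3.2.** A point of $\mathcal B$ is *resonant* if the sum of the subspaces (1), over all cross statements, is not direct.

**Proposition 3.3.** *Fix a two-block list $\mathcal I$ and a state-space.*

*(i) If no point of $\mathcal B$ is resonant, then $\mathcal P_{\mathcal I}$ is standard.*

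*(ii) If some point is resonant, then $\mathcal P_{\mathcal I}$ is not smooth, and*
$$
\dim\mathcal P_{\mathcal I}\ \ge\ d(\mathcal I)+|\mathfrak X_z|-\dim\mathcal B .
$$

*In both cases, $\mathcal P_{\mathcal I}$ is a manifold of dimension $d(\mathcal I)$ near the uniform distribution.*

*Proof.* Expand $\ell$ and $r$ in interactions. The statement $v\perp\!\!\!\perp v'$ says that the $\{v,v'\}$ interaction is a fixed multiple of the product of the two main effects. So $\mathcal B$ is the graph of a polynomial map over an open set in the remaining coordinates. It is contractible: move each distribution linearly to the product of its univariate margins, and then move those margins to uniform.

A positive distribution satisfying the statements of types 1 and 2 has a unique expression
$$
p(x_L,x_R,x_z)=\pi(x_z)\{\ell(x_L)r(x_R)+D_{x_z}(x_L,x_R)\},
$$
where $(\ell,r)\in\mathcal B$ and each table $D_{x_z}$ has zero row and column sums. This change of coordinates is smooth in both directions. The space of such tables is dual to $\mathcal F_L\otimes\mathcal F_R$. By (N3), the cross statements hold exactly when every $D_{x_z}$ lies in the annihilator $\mathcal K(\ell,r)$ of the subspaces (1).

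Let $k_0$ be the sum of $\dim U_S$ over unconstrained sets $S\subseteq L\cup R$ that meet both blocks. The list is non-repeating, so (N2) gives $\dim\mathcal K(\ell,r)\ge k_0$, with equality exactly at non-resonant points. A set $S\subseteq L\cup R$ meeting both blocks is constrained if and only if $S\cup\{z\}$ is. Hence
$$
d(\mathcal I)=|\mathfrak X_z|-1+\dim\mathcal B+|\mathfrak X_z|\,k_0. \tag{2}
$$

The non-resonant points form an open set, over which $\mathcal K$ is a smooth vector bundle of rank $k_0$. Positivity of $p$ is an open condition, so over this set the model is a manifold of dimension (2). The uniform point is non-resonant, because there the spaces (1) are sums of distinct interaction spaces. If no point is resonant, the bundle is trivial since $\mathcal B$ is contractible. This proves (i).

For (ii), scaling the tables $D_{x_z}$ to zero shows that the model is connected. If it were smooth, it would therefore have dimension (2) everywhere. Consider a point with $(\ell,r)$ resonant and all $D_{x_z}=0$. Two submanifolds of the model pass through it. Varying $(\pi,\ell,r)$ alone gives one of dimension $|\mathfrak X_z|-1+\dim\mathcal B$. Varying the tables alone gives one of dimension at least $|\mathfrak X_z|(k_0+1)$. Their tangent spaces meet only in zero, which contradicts (2).

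Finally, varying $\pi$ and the tables gives a subset of dimension at least $|\mathfrak X_z|-1+|\mathfrak X_z|(k_0+1)$. This is the stated bound. $\square$

We shall produce resonance by replacing a function repeatedly by a conditional expectation until it returns to itself. Conditional expectations contract, so some step has to restore what is lost. The next lemma provides it. The index $i$ is read modulo 4.

**Lemma 3.4.** *Let $0<\nu<1$ and $T\ge1$. There is a positive distribution with uniform univariate margins for $\pm1$-valued variables $b_0,\dots,b_T$, $s_{t,i}$, $e_{t,i}$ $(1\le t\le T,\ 1\le i\le4)$ such that, for every $t$,*
$$
x_{b_{t-1}}-\tfrac98\nu^3x_{b_t}\ \in\ N(b_{t-1}\mid s_{t,1},\dots,s_{t,4})+\sum_iN(s_{t,i}\mid s_{t,i+1},e_{t,i})+\sum_iN(e_{t,i}\mid b_t).
$$

*Proof.* We identify variables with their values and suppress $t$ on $s$ and $e$. Put
$$
y_1=s_1s_2,\quad y_2=s_2s_3,\quad y_3=s_3s_4,\quad y_4=-s_4s_1 .
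$$
The product of the $y_i$ is $-1$, so their sum is $\pm2$. Each sign occurs for eight vectors $s$.

First define a distribution with zeros. Let all the $b_t$ equal one uniform sign $\beta$. Given $\beta$, and independently for each $t$, draw $s$ uniformly subject to $\sum_i y_i=2\beta$. Then set each $e_i$ equal to $y_i$ or to $\beta$ by an independent fair coin.

The vector $s$ is uniform, and $\mathbb E[y_i\mid\beta]=\beta/2$ by symmetry. Hence $\mathbb E[e_i\mid\beta]=3\beta/4$ and $\mathbb E[y_ie_i]=3/4$. Negating $s$ leaves $y$ unchanged, so $s_{i+1}$ is independent of $(y_i,e_i)$.

Now mix this distribution, with weight $\nu$, and the uniform distribution. Each of $s$, $(s_{i+1},e_i)$ and $b_t$ is uniform under both components. Therefore
$$
\mathbb E[b_{t-1}\mid s]=\frac\nu2\sum_iy_i,\qquad \mathbb E[y_i\mid s_{i+1},e_i]=\frac{3\nu}4e_i,\qquad \mathbb E[e_i\mid b_t]=\frac{3\nu}4b_t .
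$$
The claim follows from (N1) and the identity
$$
b_{t-1}-\frac98\nu^3b_t=\Big(b_{t-1}-\frac\nu2\sum_iy_i\Big)+\frac\nu2\sum_i\Big(y_i-\frac{3\nu}4e_i\Big)+\frac{3\nu^2}8\sum_i\Big(e_i-\frac{3\nu}4b_t\Big). \tag{3}
$$
$\square$

**Example 3.5.** On ten binary variables, consider the non-repeating list
$$
a\perp\!\!\!\perp b\mid s_1,\dots,s_4,\qquad a\perp\!\!\!\perp s_i\mid s_{i+1},e_i,\qquad a\perp\!\!\!\perp e_i\mid b\qquad(1\le i\le 4).
$$
Take $L=\{a\}$ and omit $z$; the proof of Proposition 3.3 applies with $|\mathfrak X_z|=1$. The calculation in Lemma 3.4 is unchanged if $T=1$ and $b_0,b_1$ are the same variable $b$. When $\nu^3=8/9$, the left side of (3) vanishes and the terms on the right do not. So this model is not smooth.

## 4. Circuits and the resonance criterion

We now make resonance depend on the solvability of matrix equations. Each block will be built from the following parts.

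**Definition 4.1.** Fix $h\ge2$ and $m,T\ge1$. A *board* is a set of variables consisting of:

- $h$ *taps*, the $j$th having variables $c_j^-,c_j,c_j^+$, of which $c_j$ is the *center*;
- $m$ *outputs* $o_{j,1},\dots,o_{j,m}$ for each $j<h$;
- several *amplifiers*, each with its own variables $b_t,s_{t,i},e_{t,i}$ as in Lemma 3.4 and one further variable $u$.

A *circuit* is specified by one amplifier and sets $O_1,\dots,O_{h-1}\subseteq\{1,\dots,m\}$ of open outputs. It is the following collection of pairs $(B\mid C)$:
$$
\begin{array}{ll}
(c_j^-\mid c_j,c_j^+), & j\le h;\\
(c_j^+\mid o_{j,1},\dots,o_{j,m}), & j<h;\\
(o_{j,i}\mid c_{j+1}^-)\text{ if }i\in O_j,\quad (o_{j,i}\mid\varnothing)\text{ if }i\notin O_j, & j<h;\\
(c_h^+\mid b_0,u); &\\
(b_{t-1}\mid s_{t,1},\dots,s_{t,4},u),\quad (s_{t,i}\mid s_{t,i+1},e_{t,i},u),\quad (e_{t,i}\mid b_t,u), & 1\le t\le T,\ i\le4;\\
(\{b_T,u\}\mid c_1^-). &
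\end{array}
$$
A distribution on the board is *admissible* if it is positive and $c_j^-\perp\!\!\!\perp c_j^+$ for every $j$.

Fix an admissible distribution and a circuit. A family $\xi=(\xi_B)$, with one function $\xi_B\in N(B\mid C)$ for each pair, is *balanced* if
$$
\sum_B\xi_B=\text{constant}+f_1+\dots+f_h,\qquad f_j\in U_{c_j}.
$$
The balanced families form a vector space, and we call $f_j=f_j(\xi)$ the $j$th *reading*.

The independence at a tap makes $c_j^+$ behave like a suppressor variable in regression. As a result, the function passed on around the circuit is determined by the reading left at $c_j$.

**Lemma 4.2.** *For each admissible distribution there are linear maps $\Lambda_{j,i}:U_{c_j}\to U_{c_{j+1}}$, the same for all circuits, such that every balanced family satisfies*
$$
f_{j+1}=\sum_{i\in O_j}\Lambda_{j,i}f_j\qquad(j<h).
$$
*For each circuit and each $j\le h$, the map $\xi\mapsto f_j(\xi)$ is injective.*

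*Proof.* See the Appendix. $\square$

Conversely, these maps can be prescribed. We use two kinds of state-space of *order* $n$, each with a set $\Omega\subset\mathbb R^n$ and a constant $\alpha$.

- *Cube type.* Every variable takes values in $\Omega=\{\pm1\}^n$, and $\alpha=1/2$.
- *Axis type* $(n\ge2)$. Here $\Omega$ consists of the $2n$ vectors with a single nonzero entry, equal to $\pm1$. Tap variables and outputs take values in $\Omega$, each $u$ in $\{1,\dots,n\}$, and the other amplifier variables in $\{\pm1\}$. Here $\alpha=1/(2n)$.

The first kind has $\alpha$ independent of $n$, which is needed in Section 5. The second has few states, which is needed in Section 6.

Put $\gamma=\frac98(\frac{31}{32})^3>1$. A *signed permutation* is a square matrix with one nonzero entry, equal to $\pm1$, in each row and column.

**Lemma 4.3.** *Take a board with one circuit for each amplifier, and a state-space of either type and order $n$. Let $W$ be $2m(h-1)$ plus twice the number of amplifiers, and suppose that*
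$$
0<\varepsilon<1/W,\qquad \gamma^T(\alpha\varepsilon)^{2h}\ge1 .
$$
*Let $M_{j,i}$ be $n\times n$ signed permutations such that, in every circuit, each $M_j=\sum_{i\in O_j}M_{j,i}$ is also a signed permutation. Then there is an admissible distribution under which, for every circuit, each coordinate of*
$$
\sum_{j=1}^h\delta^{j-1}M_1\cdots M_{j-1}\,x_{c_j},\qquad \delta=-(\alpha\varepsilon)^2,
$$
*lies in the sum of the spaces $N(B\mid C)$ of that circuit.*

*Proof.* See the Appendix. $\square$

**Definition 4.4.** A *paired system* $\Sigma$ consists of integers $m,k\ge1$ and sets $J_\rho,J'_\rho\subseteq\{1,\dots,m\}$ for $1\le\rho\le2k$. For matrices $F_1,\dots,F_m$, write $F(J)=\sum_{i\in J}F_i$. A *solution of size* $n\ge1$ is a choice of real $n\times n$ matrices $F_i,G_i$ such that all $F(J_\rho)$ and $G(J'_\rho)$ are invertible and
$$
F(J_\rho)G(J'_\rho)=F(J_{\rho+1})G(J'_{\rho+1})\qquad\text{for odd }\rho. \tag{4}
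$$
The solution is *signed* if all of $F_i$, $G_i$, $F(J_\rho)$ and $G(J'_\rho)$ are signed permutations.

Given $\Sigma$ and $T$, define two boards.

- The board $R$ has three taps, with centers $c_1,c_2,c_3$, and $m$ outputs between consecutive taps. It has $2k$ circuits, each with its own amplifier. Circuit $\rho$ has $O_1=J_\rho$ and $O_2=J'_\rho$.
- The board $L$ has $2k$ taps, with centers $a_1,\dots,a_{2k}$, and three outputs between consecutive taps. It has three circuits, each with its own amplifier. Circuit $\kappa$ has $O_\rho=\{\kappa\}$, except that $O_\rho=\{1\}$ when $\kappa=3$ and $\rho$ is odd.

The list $\mathcal I(\Sigma,T)$ consists of $z\perp\!\!\!\perp L$, $z\perp\!\!\!\perp R$, the independence required at each tap, and the cross statements
$$
\begin{aligned}
a_\rho&\perp\!\!\!\perp B\mid C\cup\{z\}&&\text{for }(B\mid C)\text{ in circuit }\rho\text{ of }R,\\
c_\kappa&\perp\!\!\!\perp B\mid C\cup\{z\}&&\text{for }(B\mid C)\text{ in circuit }\kappa\text{ of }L .
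\end{aligned}
$$
We call these the statements of *row* $\rho$ and of *column* $\kappa$.

This list is non-repeating. Only cross statements constrain sets that meet both blocks. A set constrained in row $\rho$ meets $L$ in exactly $\{a_\rho\}$ and contains a variable of $R$ that is not a center. The corresponding assertion holds for columns, so different rows and columns constrain different sets. Within a circuit the sets $B$ are disjoint. A repetition would thus require two pairs with $B\cap C'\neq\varnothing$ and $B'\cap C\neq\varnothing$, and Definition 4.1 contains none.

Hence $\mathcal I(\Sigma,T)$ is a two-block list, and its base consists of the pairs of admissible distributions.

**Theorem 4.5.** *Let $\mathcal I=\mathcal I(\Sigma,T)$ and $\varepsilon=1/(4m+12k+1)$.*

*(i) If there is a resonant point on some state-space, then $\Sigma$ has a solution of size less than $|\mathfrak X_{c_1}|$.*

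*(ii) If $\Sigma$ has a signed solution of size $n$, then there is a resonant point on the state-space of either type and order $n$, provided that $\gamma^T(\alpha\varepsilon)^{4k+2}\ge1$.*

*Proof.* (i) Take elements of the subspaces (1), not all zero, whose sum is zero. Those from row $\rho$ lie in $U_{a_\rho}\otimes\mathcal F_R$, and those from column $\kappa$ lie in $\mathcal F_L\otimes U_{c_\kappa}$.

Unless $S$ is one of the sets $\{c_\kappa\}$, only row $\rho$ contributes to $U_{a_\rho}\otimes U_S$, so its contribution there vanishes. The terms of row $\rho$ thus form a tensor $\Theta_\rho\in U_{a_\rho}\otimes\mathcal S_\rho$, where $\mathcal S_\rho$ is the space of balanced families of its circuit. In the same way, column $\kappa$ gives $\Theta'_\kappa\in\mathcal S'_\kappa\otimes U_{c_\kappa}$. The component in $U_{a_\rho}\otimes U_{c_\kappa}$ gives
$$
H_{\rho\kappa}:=(\mathrm{id}\otimes f_\kappa)\Theta_\rho=-(f_\rho\otimes\mathrm{id})\Theta'_\kappa .
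$$
The readings are injective, so $H_{\rho\kappa}$, $\Theta_\rho$ and $\Theta'_\kappa$ have the same rank. This rank $n$ is therefore common to all $\rho$ and $\kappa$. It satisfies $1\le n\le\dim U_{c_1}<|\mathfrak X_{c_1}|$.

Write $H_{\rho\kappa}$ as a matrix, with rows indexed by a basis of $U_{a_\rho}$ and columns by a basis of $U_{c_\kappa}$. Lemma 4.2, applied to each board, gives matrices $\tilde F_i,\tilde G_i,Q_{\rho\kappa}$ with
$$
H_{\rho2}=H_{\rho1}\tilde F(J_\rho),\qquad H_{\rho3}=H_{\rho2}\tilde G(J'_\rho),\qquad H_{\rho+1,\kappa}=Q_{\rho\kappa}H_{\rho\kappa}.
$$
For odd $\rho$ we have $Q_{\rho3}=Q_{\rho1}$, because the two circuits open the same output.

By the last equation and the equality of ranks, the row space $\mathcal W_\kappa$ of $H_{\rho\kappa}$ does not depend on $\rho$. By the first two, right multiplication by $\tilde F(J_\rho)$ maps $\mathcal W_1$ onto $\mathcal W_2$, and right multiplication by $\tilde G(J'_\rho)$ maps $\mathcal W_2$ onto $\mathcal W_3$. For odd $\rho$,
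$$
H_{\rho+1,1}\tilde F(J_{\rho+1})\tilde G(J'_{\rho+1})=H_{\rho+1,3}=Q_{\rho1}H_{\rho3}=H_{\rho+1,1}\tilde F(J_\rho)\tilde G(J'_\rho).
$$
So the two products agree on $\mathcal W_1$.

Fix bases of the spaces $\mathcal W_\kappa$ and projections onto them. Let $F_i$ be the matrix of $\tilde F_i$, restricted to $\mathcal W_1$ and followed by projection onto $\mathcal W_2$. Define $G_i$ likewise from $\mathcal W_2$ to $\mathcal W_3$. These matrices form a solution of size $n$.

(ii) Put $\Pi_{\rho1}=I$, $\Pi_{\rho2}=F(J_\rho)$ and $\Pi_{\rho3}=F(J_\rho)G(J'_\rho)$. The numerical conditions of Lemma 4.3 hold on both boards. Apply it on $R$ with $M_{1,i}=F_i$ and $M_{2,i}=G_i$. Apply it on $L$ with $M_{\rho,\kappa}=\Pi_{\rho\kappa}\Pi_{\rho+1,\kappa}^\top$.

For odd $\rho$, equation (4) gives $M_{\rho,3}=I=M_{\rho,1}$. Hence in every circuit $\kappa$ of $L$ we have $M_1\cdots M_{\rho-1}=\Pi_{1\kappa}\Pi_{\rho\kappa}^\top$. The coordinates of
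$$
\sum_\kappa\delta^{\kappa-1}\Pi_{\rho\kappa}x_{c_\kappa}\qquad\text{and}\qquad\sum_\rho\delta^{\rho-1}\Pi_{\rho\kappa}^\top x_{a_\rho}
$$
therefore lie in the sums of the spaces $N(B\mid C)$ of row $\rho$ and column $\kappa$, respectively. It follows that the nonzero element
$$
\sum_{\rho,\kappa}\delta^{\rho+\kappa-2}\,x_{a_\rho}^\top\Pi_{\rho\kappa}\,x_{c_\kappa}\ \in\ \mathcal F_L\otimes\mathcal F_R
$$
lies both in the sum of the row subspaces (1) and in the sum of the column subspaces. The point is resonant. $\square$

## 5. Model smoothness

A *matrix system* is a finite set of equations $\pm w_1\pm\dots\pm w_p=w_0$. Its unknowns are invertible real matrices of a common size, and each $w_i$ is a word in the unknowns and their inverses. The empty word denotes $I$.

**Lemma 5.1.** *From a matrix system one can compute, in polynomial time, a paired system $\Sigma$ with the following properties. A solution of $\Sigma$ gives a solution of the matrix system of the same size. A solution of the matrix system in signed permutations gives a signed solution of $\Sigma$ of the same size.*

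*Proof.* Add unknowns $Y_1,Y_2,Y_3$ with $Y_1Y_1=Y_1$, $Y_2Y_2=Y_2$ and $Y_1+Y_2+Y_3=Y_1$. These force $Y_1=Y_2=I$ and $Y_3=-I$. Add an unknown for each inverse, each initial segment of a word, and each occurrence of a signed summand.

This gives an equivalent system in unknowns $Y_1,\dots,Y_m$, whose equations have the form $Y_iY_j=Y_l$ or $Y(J)=Y_l$. The new unknowns are signed permutations whenever the old ones are. Let $\Sigma$ have the equations
$$
F_iG_1=F_1G_i\ \ (\text{all }i),\qquad F_iG_j=F_lG_1,\qquad F(J)G_1=F_lG_1,
$$
with one of the second or third kind for each equation of the corresponding form.

Given a solution of $\Sigma$, all $F_i$ and $G_i$ are invertible, and $Y_i=F_1^{-1}F_i=G_iG_1^{-1}$ solves the system. Conversely, take $F_i=G_i=Y_i$. $\square$

Say that an element of a group *survives* if it has a nontrivial image in some finite quotient. We use two published results.

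- There is a finitely presented group for which no algorithm decides which words survive [Slobodskoi (1981); see Bridson and Wilton (2015), Theorem 2.1].
- In a finitely generated group of invertible real matrices, every element other than the identity survives [Mal'cev (1940)].

**Theorem 5.2.** *From a finite presentation of a group $\Gamma$ and a word $w$, one can compute a non-repeating list $\mathcal I$, with a distinguished variable $z$, such that:*

*(i) If $w$ does not survive, then $\mathcal P_{\mathcal I}$ is standard on every state-space.*

*(ii) If $w$ survives, there is an $n_0$ such that $\mathcal P_{\mathcal I}$ is not smooth whenever all variables have at least $n_0$ states. If the state-spaces other than $\mathfrak X_z$ are then held fixed, $\dim\mathcal P_{\mathcal I}-d(\mathcal I)\to\infty$ as $|\mathfrak X_z|\to\infty$.*

*Proof.* Form a matrix system with an unknown for each generator of $\Gamma$ and two more unknowns $Z,P$. Its equations say that each relator equals $I$ and that
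$$
[[w,Z],P]=-I,\qquad\text{where }[X,Y]=XYX^{-1}Y^{-1}. \tag{5}
$$
Obtain $\Sigma$ from Lemma 5.1, and let $\varepsilon$ be as in Theorem 4.5. Choose the least $T$ with $\gamma^T(\varepsilon/2)^{4k+2}\ge1$, and put $\mathcal I=\mathcal I(\Sigma,T)$.

(i) Suppose some state-space has a resonant point. By Theorem 4.5(i), the matrix system has a solution. This is a real representation of $\Gamma$, and (5) shows that $w$ is not mapped to $I$. By Mal'cev's theorem, $w$ survives. So if $w$ does not survive, Proposition 3.3(i) applies on every state-space.

(ii) Let $w$ be nontrivial in a finite quotient $\bar\Gamma$. Let $\bar\Gamma$ act by translation on four copies of itself. This represents $\Gamma$ by permutation matrices of size $n=4|\bar\Gamma|$, and $w$ has no fixed points.

A cycle of $w$ of length $l\geq2$ contains $\lfloor l/2\rfloor\ge l/3$ disjoint pairs $\{x,wx\}$. We can therefore select exactly $n/4$ disjoint pairs of this form. Let $Z$ be diagonal, with $-1$ at the first point $x$ of each selected pair and $+1$ elsewhere. Then $[w,Z]$ is diagonal, with $-1$ at exactly the $n/2$ points of the selected pairs. Let $P$ be a permutation exchanging these points with the others. Conjugation by $P$ negates $[w,Z]$, so (5) holds.

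By Theorem 4.5(ii), there is a resonant point on the cube state-space of order $n$. Our choice of $T$ suffices whatever $n$ is, because $\alpha=1/2$.

Put $n_0=2^n$. On a larger state-space, map the states of each variable in $L\cup R$ onto $\{\pm1\}^n$. Lift the two distributions by choosing preimages uniformly and independently. Composition with these maps is injective on functions modulo constants, and it takes each $N(B\mid C)$ into the corresponding new space. The independences at the taps are preserved. So the lifted point is resonant, and Proposition 3.3(ii) gives both conclusions. $\square$

**Corollary 5.3.** *The following hold even for non-repeating lists.*

*(i) No algorithm decides whether $\mathcal P_{\mathcal I}$ is smooth on every state-space. No algorithm decides whether $\dim\mathcal P_{\mathcal I}=d(\mathcal I)$ on every state-space.*

*(ii) The lists that are smooth on every state-space are not recursively enumerable.*

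*(iii) For every computable function $f$, some list is smooth whenever all variables have at most $f(|V|)$ states, but is not smooth on all state-spaces.*

*Proof.* Apply Theorem 5.2 to Slobodskoi's group. Part (i) is immediate.

The surviving words can be enumerated by listing homomorphisms to finite symmetric groups. An enumeration as in (ii) would also enumerate the other words, making survival decidable.

On a fixed state-space, the existence of a resonant point is a first-order sentence about real numbers, so it is decidable [Tarski (1951)]. If (iii) failed for some $f$, then by Proposition 3.3 finitely many such tests would decide survival. $\square$

**Remark 5.4.** Suppose the dimension $d'$ exceeds $d(\mathcal I)$. Being semialgebraic, the model has points near which it is a $C^\infty$ manifold of dimension $d'$. At such a point, the likelihood ratio statistic against the saturated model is asymptotically $\chi^2$ with $|\mathfrak X_V|-1-d'$ degrees of freedom [Drton (2009b)]. So it is also undecidable whether the nominal $\chi^2$ limit is valid throughout a model on all state-spaces.

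## 6. Binary variables

A Boolean circuit with $2\lambda$ inputs describes a graph on $\{0,1\}^\lambda$ by computing its adjacency relation. Deciding whether a graph given in this way is 3-colorable is complete for nondeterministic exponential time, NEXP [Papadimitriou and Yannakakis (1986)].

**Theorem 6.1.** *For non-repeating lists on binary variables, it is coNEXP-hard to decide whether $\mathcal P_{\mathcal I}$ is smooth, and to decide whether $\dim\mathcal P_{\mathcal I}=d(\mathcal I)$. In particular, neither problem has a polynomial-time algorithm.*

*Proof.* Given the graph, build a Boolean circuit $\Phi(x,y,\sigma,\tau)$ of NAND gates, where $x,y\in\{0,1\}^\lambda$ and $\sigma,\tau\in\{0,1\}^2$. It outputs 1 exactly when $\sigma\neq(1,1)$ and either $\sigma\ne\tau$ or $x,y$ are nonadjacent. The graph is 3-colorable if and only if some map $\chi$ satisfies $\Phi(x,y,\chi(x),\chi(y))=1$ for all $x,y$.

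Represent a bit $\beta$ by $(-1)^\beta$. Form a matrix system with unknowns $Z_i,S_i$ $(i\le2\lambda)$, $P$, $A_j,A_j'$ $(j=1,2)$, and one unknown for each gate. Impose the following equations.

1. The $Z_i$ commute and square to $I$. Each $S_i$ anticommutes with $Z_i$ and commutes with the other $Z_j$.
2. $PZ_i=Z_{i+\lambda}P$, with indices modulo $2\lambda$.
3. Each $A_j$ squares to $I$ and commutes with all $Z_i$ and with $S_{\lambda+1},\dots,S_{2\lambda}$. Also $A_j'P=PA_j$.
4. The inputs of $\Phi$ are represented by the $Z_i$, $A_j$ and $A_j'$. A gate $E$ with inputs $E',E''$ satisfies $E'E''-E'-E''-I-E=E$. The output gate equals $-I$.

For scalars $\pm1$, the gate equation says exactly that $E$ is the NAND of $E'$ and $E''$.

Put $N=4^\lambda$. A coloring $\chi$ gives a solution in signed permutations of size $N$, indexed by pairs $(x,y)$. The $Z_i$ are diagonal and record the bits of $(x,y)$, and $S_i$ flips the $i$th bit. The matrix $P$ exchanges $x$ and $y$. The remaining matrices are diagonal, and record $\chi(x)$, $\chi(y)$ and the gate values.

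Conversely, take any solution of size less than $2N$. The joint eigenspaces of the $Z_i$ are indexed by pairs $(x,y)$. The $S_i$ show that all $N$ of them have the same dimension, so each is a line. By item 3, $(A_1,A_2)$ acts on the line $(x,y)$ by signs depending only on $x$; these define $\chi(x)$. By item 2, $(A_1',A_2')$ acts there as $\chi(y)$. Item 4 then shows that $\chi$ is a 3-coloring.

Apply Lemma 5.1 and use the axis state-space of order $N$. The least $T$ allowed by Theorem 4.5(ii) is $O(k\log(N/\varepsilon))$, which is polynomial in the input size. Give $z$ exactly $|\mathfrak X_L||\mathfrak X_R|$ states, which exceeds $\dim\mathcal B$.

Since $|\mathfrak X_{c_1}|=2N$, Theorem 4.5 shows that a resonant point exists if and only if the graph is 3-colorable. In that case the model is not smooth and has excess dimension. Otherwise it is standard.

Every cardinality used is a power of two with polynomially bounded exponent. Replace each variable, in every statement, by the set of its binary digits. This leaves the model unchanged. A set of digits is constrained by a statement exactly when the set of original variables that it meets is constrained. So the list remains non-repeating and has the same nominal dimension.

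The last assertion follows from the time hierarchy theorem. $\square$

## 7. Discussion

A single independence statement defines the Markov model of a directed acyclic graph. Our results therefore apply to finite intersections of such models, and of ADMG models, although each model in the intersection is smooth. By Corollary 5.3(ii), any criterion for smoothness on all state-spaces that has finite, mechanically checkable certificates must omit some smooth lists. This applies to criteria based on graphs, on orderings of margins, or on fixed point arguments.

The singularities constructed here cannot be detected near the uniform distribution, where all our models are manifolds of nominal dimension. We do not know whether it is decidable that a list is smooth *at the uniform distribution* on every state-space. We have also not determined the exact complexity of the binary problem, or whether undecidability persists for statements of bounded size.

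## Appendix: Technical proofs

### Proof of Lemma 4.2

Write $\doteq$ for equality up to an additive constant, and let $\xi$ be balanced. The total $\sum_B\xi_B$ has no interaction of order two or more, and it depends only on the centers.

*The transfer maps.* Any set of two or more variables from tap $j$ lies in $B\cup C$ for only one pair of the circuit. So $\xi_{c_j^-}$ is a sum of main effects:
$$
\xi_{c_j^-}\doteq g_j(x_{c_j^-})+f_j(x_{c_j})-g_j^+(x_{c_j^+}).
$$
The middle term is the reading, because $c_j$ occurs in no other pair. Since $\xi_{c_j^-}$ has conditional mean zero,
$$
f_j-g_j^+\doteq-\mathbb E[g_j\mid x_{c_j},x_{c_j^+}]. \tag{6}
$$
Thus $f_j$ is the image of $g_j$ under a linear map that depends only on the distribution. Conditioning (6) on $x_{c_j^+}$ and using $c_j^-\perp\!\!\!\perp c_j^+$ gives
$$
g_j^+\doteq\mathbb E[f_j\mid x_{c_j^+}]. \tag{7}
$$

Let $j<h$. The variable $c_j^+$ occurs in only two pairs, so $\xi_{c_j^+}-g_j^+$ does not depend on it. By (N1),
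$$
\xi_{c_j^+}=g_j^+-\mathbb E[g_j^+\mid x_{o_{j,1}},\dots,x_{o_{j,m}}].
$$
Let $g_{j,i}$ be the main effect of $o_{j,i}$ in this conditional expectation.

For $i\in O_j$, the set $\{o_{j,i},c_{j+1}^-\}$ occurs in only one pair, so $\xi_{o_{j,i}}$ is additive. Its main effect of $o_{j,i}$ must be $g_{j,i}$. Hence
$$
\xi_{o_{j,i}}=g_{j,i}-\mathbb E[g_{j,i}\mid x_{c_{j+1}^-}].
$$
The main effect of $c_{j+1}^-$ in the total vanishes, so
$$
g_{j+1}\doteq\sum_{i\in O_j}\mathbb E[g_{j,i}\mid x_{c_{j+1}^-}].
$$
Define $\Lambda_{j,i}$ by composing the maps $f_j\mapsto g_j^+\mapsto g_{j,i}\mapsto\mathbb E[g_{j,i}\mid x_{c_{j+1}^-}]$ with the map $g_{j+1}\mapsto f_{j+1}$ given by (6). Each is linear and none depends on the circuit. This proves the first assertion.

*Injectivity.* Suppose some $f_j$ is zero. Then $f_h=0$ by the first assertion. By (7), $\xi_{c_h^-}$ does not depend on $c_h^+$. We use the following observation repeatedly.

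$(*)$ If no member of the family other than $\xi_B$ depends on $x_B$, then $\xi_B=0$.

Indeed the total does not depend on $x_B$, so neither does $\xi_B$, and (N1) applies. By $(*)$ we get $\xi_{c_h^+}=0$, and then $\xi_{b_0}=0$.

Suppose that $\xi_{b_{t-1}}=0$, and suppress $t$ on $s$ and $e$. Only the four functions $\xi_{s_i}$ can now depend on $s_1,\dots,s_4$, so their sum does not. Fix a value of $u$. Every set of two or more variables from $\{s_i,s_{i+1},e_i\}$ contains an $s$-variable and lies in only one of these four triples. Comparing interactions gives functions $\eta_i,\zeta_i$ with
$$
\xi_{s_i}\doteq\eta_i(x_{s_i})-\eta_{i+1}(x_{s_{i+1}})-\zeta_i(x_{e_i}).
$$
Consequently $\mathbb E[\eta_i\mid x_{s_{i+1}},x_{e_i},x_u]\doteq\eta_{i+1}+\zeta_i$.

Write $\operatorname{osc}$ for maximum minus minimum. Then
$$
\operatorname{osc}\eta_{i+1}\le\operatorname{osc}(\eta_{i+1}+\zeta_i)\le\operatorname{osc}\eta_i .
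$$
By positivity, the second inequality is strict unless $\eta_i$ is constant. Going around the four indices shows that every $\eta_i$ is constant. This holds for each value of $u$, so $\xi_{s_i}=0$ by (N1).

Now $(*)$ gives $\xi_{e_i}=0$, and then $\xi_{b_t}=0$ if $t<T$. By induction, all the functions in stages $1,\dots,T$ vanish. Finally, apply $(*)$ in turn to $\{b_T,u\}$, $c_1^-$, $c_1^+$, the outputs $o_{1,i}$, $c_2^-$, and so on up to $c_h^-$. This gives $\xi=0$. $\square$

### Proof of Lemma 4.3

Divide the board into *clusters*: the taps, the individual outputs and the amplifiers. We give each cluster a positive distribution, and then couple the clusters weakly.

*Outputs.* These are uniform on $\Omega$.

*Taps.* In the axis case, use the following density with respect to the uniform distribution on $\Omega^3$:
$$
\big(1+\tfrac12\langle x_c,x_{c^+}\rangle\big)\big(1+\tfrac12\langle x_{c^-},\,x_c-\alpha x_{c^+}\rangle\big).
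$$
In the cube case, use $n$ independent copies of the same formula on $\{\pm1\}^3$, with $\alpha=1/2$. The density is positive.

The uniform distribution on the $2n$ axis vectors has mean zero and covariance $I/n$. So in both cases $\mathbb E[x_c\mid x_{c^+}]=\alpha x_{c^+}$, and
$$
\mathbb E[x_{c^-}\mid x_c,x_{c^+}]=\alpha x_c-\alpha^2x_{c^+}. \tag{8}
$$
Averaging over $x_c$ shows that $c^-\perp\!\!\!\perp c^+$. Each of the three variables is uniform on $\Omega$.

*Amplifiers.* Use Lemma 3.4 with $\nu=31/32$, and let $u$ be uniform and independent of the other variables. In the cube case, take $n$ independent copies and put $\phi_t=x_{b_t}$. In the axis case, take one copy and let $\phi_t$ be the vector with $x_{b_t}$ in position $x_u$ and zeros elsewhere.

In both cases $\phi_t$ is uniform on $\Omega$. Each coordinate of $\phi_{t-1}-\gamma\phi_t$ lies in the sum of the spaces $N(B\mid C)$ of stage $t$. To see this, apply (3) to one copy in the cube case, and multiply (3) by an indicator of $x_u$ in the axis case.

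*Coupling.* Put $\theta=\{\gamma^T(\alpha\varepsilon)^{2h}\}^{-1}\le1$. For each circuit put $M^*=(-1)^h(M_1\cdots M_{h-1})^{-1}$. Consider the following $W$ relations, with the last two imposed once for each amplifier:
$$
x_{c_j^+}=x_{o_{j,i}},\qquad x_{o_{j,i}}=M_{j,i}x_{c_{j+1}^-},\qquad x_{c_h^+}=\phi_0,\qquad \phi_T=M^*x_{c_1^-}.
$$
Each joins two clusters. Both of its sides are uniform on $\Omega$, since signed permutations preserve $\Omega$.

Each relation therefore defines a distribution on the board. Draw the common value of its two sides uniformly. Draw the two clusters independently from their conditional distributions given that value, and draw all other clusters independently.

Mix these distributions, with weight $\varepsilon$ for each relation of the first three kinds and $\theta\varepsilon$ for each of the fourth. Put the remaining weight, which is positive, on the product of the cluster distributions. The mixture is positive and preserves the distribution of every cluster, so it is admissible.

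Each component couples at most two clusters. No two relations join the same two clusters, and none joins two outputs. So in each conditional expectation below, the conditioning variables have the same distribution in every component. Only the components that couple the variables concerned contribute, and we obtain
$$
\begin{aligned}
\mathbb E[x_{c_j^+}\mid x_{o_{j,1}},\dots,x_{o_{j,m}}]&=\varepsilon\sum_ix_{o_{j,i}},&
\mathbb E[x_{o_{j,i}}\mid x_{c_{j+1}^-}]&=\varepsilon M_{j,i}x_{c_{j+1}^-},\\
\mathbb E[x_{c_h^+}\mid x_{b_0},x_u]&=\varepsilon\phi_0,&
\mathbb E[\phi_T\mid x_{c_1^-}]&=\theta\varepsilon M^*x_{c_1^-}.
\end{aligned} \tag{9}
$$
Also $\mathbb E[x_{o_{j,i}}]=0$.

*Going around a circuit.* Fix a circuit, and write $\equiv$ for coordinatewise congruence modulo the sum of its spaces $N(B\mid C)$. We have $\phi_0\equiv\gamma^T\phi_T$, and $x_{o_{j,i}}\equiv0$ for $i\notin O_j$. By (N1), (8) and (9),
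$$
x_{c_j^-}\equiv\alpha x_{c_j}+\delta M_jx_{c_{j+1}^-}\quad(j<h),\qquad
x_{c_h^-}\equiv\alpha x_{c_h}+\delta\gamma^T\theta M^*x_{c_1^-}.
$$
Substituting each congruence into the previous one gives
$$
x_{c_1^-}\equiv\alpha\sum_{j=1}^h\delta^{j-1}M_1\cdots M_{j-1}x_{c_j}+\delta^h\gamma^T\theta\,M_1\cdots M_{h-1}M^*x_{c_1^-}.
$$
By the choice of $\theta$ and $M^*$, the last term equals $x_{c_1^-}$. Hence the sum over $j$ is congruent to zero, as required. $\square$
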